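\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\D{\mathbb D}
\def\Pa{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\Fcal{\mathcal F}
\def\Hcal{\mathcal H}
\def\Mcal{\mathcal M}
\def\Zcal{\mathcal Z}
\def\Rcal{\mathcal R}
\def\Ccal{\mathcal C}
\def\lbr{[\hspace{-0.05cm}[}
\def\rbr{]\hspace{-0.05cm}]}
\newcommand{\ind}{\mathbb{I}}

\begin{document}

\title[Az\'ema supermartingales and times of maximum]{Characterization of all Az\'ema supermartingales through times of maximum}
\author{Claude}
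\date{Autonomous unpublished manuscript}

\keywords{Random time; Az\'ema supermartingale; time of maximum; honest time; inverse problem; optimal transport}

\begin{abstract}
We prove that, in an arbitrary filtration, every $[0,1]$-valued c\`adl\`ag supermartingale vanishing at infinity is the Az\'ema supermartingale of exactly one time of maximum of an independent Brownian motion under a drift with predictable increments. Brownian motion can be replaced by a non-degenerate It\^o process, and no regularity or moment condition is imposed on the supermartingale. At the level of Az\'ema supermartingales, this carries the link between honest times and times of maximum found in \cite{NY06,Kar14,AP16} over to all finite random times. For the trivial filtration it solves the inverse problem for the time of maximum: every law on $\R_+$ is produced by a deterministic drift.
\end{abstract}

\maketitle

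\section{Statement of the main result}
\subsection{Set-up and notations}
Throughout, $(\Omega,\mathcal A,\Pa)$ is a complete probability space, and ${\bf F}=(\Fcal_t)_{t\in\R_+}$ is a right-continuous filtration such that $\Fcal_0$ contains the null sets of $\mathcal A$. Stopping times and predictability refer to $\bf F$ unless another filtration is named. Relations between processes hold up to evanescence. The set of strictly positive dyadic rationals is denoted by $\D$.

By a \emph{random time} we mean a finite non-negative random variable $\sigma$, defined on $\Omega$ or on an extension of $\Omega$ to which $\bf F$ is lifted. Its Az\'ema supermartingale is the c\`adl\`ag version of $Z^\sigma_t=\Pa[\sigma>t|\Fcal_t]$, with $Z^\sigma_{0-}:=1$. It belongs to
\[
\Zcal:=\{Z\textrm{ c\`adl\`ag supermartingale}:\ 0\le Z\le1,\ Z_\infty=0\}.
\]
We write $\sigma\sim Z$ when $Z^\sigma=Z$. Knowing $Z^\sigma$ is the same as knowing $\E[h_\sigma]$ for all bounded predictable $h$; see Appendix~\ref{app.m}. In particular, $Z^\sigma$ determines the joint law of $\sigma$ and of any predictable process stopped at $\sigma$.

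For $Z\in\Zcal$, again with $Z_{0-}:=1$, we put
\begin{equation}\label{eq.g}
C:=\{t\ge0: Z_t=1\textrm{ or }Z_{t-}=1\},\qquad g:=\max C .
\end{equation}
The set $C$ is compact and contains $0$. No random time $\sigma\sim Z$ can occur before $g$ (Lemma~\ref{lem.g}). In most models of default, $g=0$.

\begin{definition}\label{def.drift}
A \emph{drift} for $Z\in\Zcal$ is an $\Fcal_\infty\otimes\mathcal B(\R_+)$-measurable process $c$ with values in $(-\infty,+\infty]$, equal to $+\infty$ on $\lbr0,g\lbr$, with the following property. For each $s\in\D$ there are an $(\Fcal_{t\vee s})_{t\in\R_+}$-predictable process $c^s$ and a real random variable $e^s$ such that
\[
c_t=c^s_t+e^s\quad\textrm{for all $t\ge0$, on }\{g<s\}.
\]
\end{definition}

Thus a drift has predictable increments after $g$. The additive constants do not affect where a maximum is attained. They are allowed because $c$ may blow up at $g$, so that it cannot always be normalized there. Any $(-\infty,+\infty]$-valued predictable process becomes a drift once it is set equal to $+\infty$ before $g$.

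\begin{definition}\label{def.signal}
A \emph{signal} is a process $X_t=X_0+\int_0^t\alpha_udu+\int_0^tv_udW_u$, where $W$ is a Brownian motion in a right-continuous filtration ${\bf H}$ with $\Fcal_\infty\subseteq\Hcal_0$, $X_0$ is $\Hcal_0$-measurable, and $\alpha,v$ are $\bf H$-progressive. For every $t$ we require that $\E[\sup_{u\le t}|X_u|]<\infty$ and that, almost surely, $\int_0^t\alpha_u^2du<\infty$ and $v$, $1/v$ are bounded on $[0,t]$.
\end{definition}

The basic example is a Brownian motion independent of $\Fcal_\infty$. In general the coefficients may depend on the whole past, and the bounds on $v$ may be random. We let $\bf G$ be the smallest right-continuous filtration that contains $\bf F$ and to which $X$ is adapted.

\begin{definition}\label{def.max}
We call $\rho$ the \emph{time of maximum} of $X-c$ if, almost surely,
\[
X_\rho-c_\rho=\sup_{t\ge0}(X_t-c_t)>-\infty .
\]
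We denote by $\Rcal(X)$ the set of random times $\rho$ on $\Omega$ such that $\rho$ is the time of maximum of $X-c$ for some drift $c$ for $Z^\rho$.
\end{definition}

Proposition~\ref{prop.tie} shows that $X-c$ cannot have two times of maximum. Since every random time comes after its own $g$, the set $\Rcal(X)$ contains the time of maximum of $X-c$ for every predictable $c$ for which it exists.

\subsection{State of the art and main theorem}
Let $\Mcal_0({\bf F})$ be the class of non-negative local martingales $L$ with $L_0=1$ and $L_\infty=0$ whose running supremum $L^*$ is continuous, and let $\rho_L:=\sup\{t>0:L_{t-}=L^*_{t-}\}$. After the work of Nikeghbali and Yor \cite{NY06} and of Kardaras \cite{Kar14}, Acciaio and Penner \cite{AP16} proved the following.

\begin{theorem}\label{thm.ap}
An $\Fcal_\infty$-measurable random time $\rho$ is of the form $\rho_L$, with $L\in\Mcal_0({\bf F})$, exactly when it is the end of a predictable set and $\Pa[\rho=T]=0$ for every predictable stopping time $T$. The process $L$ is then unique, and $Z^\rho=L/L^*$.
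\end{theorem}

Song \cite{Son16} determined when $Z^\rho=L/L^*$ holds without continuity of $L^*$. Li \cite{Li} described all finite honest times as times of maximum of optional supermartingales. This line of results has a natural limit, since the time of maximum of an adapted process is honest. It leaves out, for instance, the Cox times used in credit risk.

For general $Z$ it is known how to construct \emph{some} random time $\sigma\sim Z$ on an extension of $\Omega$. See Jeanblanc and Song \cite{JS11} and Li and Rutkowski \cite{LR12}, whose construction rests on the multiplicative systems of Az\'ema and Meyer \cite{Mey79}. There the time is drawn from a conditional law built out of $Z$, and in general many such laws are possible.

Here we fix a process $X$ in advance, and ask which $Z$ arise from its maxima when only the drift may be chosen. The answer is that all of them do, each in exactly one way.

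\begin{theorem}\label{thm.main}
Let $X$ be a signal. For a process $Z$ the following are equivalent:
\begin{enumerate}
\item[(I)] $Z\in\Zcal$;
\item[(II)] $Z=Z^\rho$ for exactly one $\rho\in\Rcal(X)$.
\end{enumerate}
The time $\rho$ in {\rm(II)} has the following properties.
\begin{enumerate}
\item[(a)] It is the end of a $\bf G$-predictable set.
\item[(b)] If $Z$ vanishes from some deterministic time on, then $\rho$ is the only maximizer of $\E[X_\sigma]$ among all $\sigma\sim Z$.
\item[(c)] If $X$ is a Brownian motion independent of $\Fcal_\infty$, the drift is unique up to an additive constant, in the sense that $c_\rho-c'_\rho$ is $\Fcal_\infty$-measurable whenever the drifts $c$ and $c'$ both produce $\rho$.
\end{enumerate}
\end{theorem}

When $\bf F$ is trivial, prescribing $Z$ amounts to prescribing a law.

\begin{corollary}\label{cor.law}
Let $X$ be a signal for the trivial filtration, and let $\mu$ be any probability on $\R_+$. There is a Borel function $c:\R_+\to(-\infty,+\infty]$ such that $X-c$ attains its supremum at a single time, and this time has law $\mu$. All such functions give the same time.
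\end{corollary}

The next consequence gives the formula $Z=L/L^*$ a meaning without any assumption of honesty.

\begin{corollary}\label{cor.m0}
Let $X$ be a Brownian motion independent of $\Fcal_\infty$. A random time $\tau$ satisfies $\Pa[\tau=T]=0$ for every predictable stopping time $T$ if and only if
\[
Z^\tau_t=\E\left[L_t/L^*_t\,\middle|\,\Fcal_t\right],\quad t\in\R_+,
\]
for some $L\in\Mcal_0({\bf G})$. Exactly one such $L$ has $\rho_L\in\Rcal(X)$.
\end{corollary}

\begin{remark}\label{rmk.main}
\emph{1.} Corollary~\ref{cor.law} is the counterpart, for the time of maximum, of the inverse first-passage problem \cite{Anu80,EJ16,BEES18}. For finitely supported $\mu$ it is the inversion of choice probabilities known in econometrics \cite{HM93,CGS16}. Our proof follows the transport approach to stopping problems of \cite{BCH17}, and the absence of moment conditions parallels McCann's theorem \cite{McC95}. Truncation of potentials and the use of convex combinations to obtain dual optimizers are devices from \cite{ST09,BS11}. What has to be dealt with here is the predictability of the drift, the returns of $Z$ to one, the infinite horizon, and ties for a signal that is neither Gaussian nor Markov. The proof gives no explicit formula for the drift.

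\emph{2.} The It\^o structure of $X$ is used only in Proposition~\ref{prop.tie}. The theorem therefore holds for every continuous process with $\E[\sup_{u\le t}|X_u|]<\infty$ for all $t$ that satisfies the conclusion of that proposition.
\end{remark}

\begin{example}
Let $\tau>0$ be the finite end of a predictable set, and let $Z=Z^\tau$. Then $Z_{\tau-}=1$ by \cite{Aze72}, so $g=\tau$ by Lemma~\ref{lem.g}. The process equal to $0$ at $g$ and to $+\infty$ elsewhere is a drift, and hence $\rho=\tau$. The times of Theorem~\ref{thm.ap} thus belong to the extreme case in which the signal plays no role.
\end{example}

\begin{example}\label{ex.cox}
Let $X$ be a Brownian motion independent of $\Fcal_\infty$, and let $Z_t=\exp(-\int_0^t\lambda_udu)\in\Zcal$, where the intensity $\lambda$ lies between two positive constants on $[0,1]$. Then $g=0$, and the drift can be chosen predictable.

To see this, normalize $c$ as in \eqref{eq.norm} and let $I$ be its running infimum. Apply Lemma~\ref{lem.inv} to a Cox time, that is, to $\sigma$ with $\Pa[\sigma>t|\Fcal_\infty]=Z_t$. For $s=2^{-n}$, H\"older's inequality gives
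\[
\E[(1-Z_{s/2})(I_{s/2}-I_s)]\le\E\Big[\Big(\max_{[0,s]}X-\min_{[0,s]}X\Big)\ind_{\{\rho\le s\}}\Big]=O(s^{5/4}).
\]
Hence $\E[I_{s/2}-I_s]=O(s^{1/4})$, and $c_0=I_{0+}$ is finite. The drift $c-c_0$ equals $c^s-c^s_0$ for every $s\in\D$, so it is predictable.
\end{example}

We end this section with an interpretation for credit risk. Prices of claims paid on survival, and of predictable recoveries paid at default, depend on the default time only through $Z$. By Theorem~\ref{thm.main}, any such prices can be reproduced by placing the default at the peak of a hidden Brownian signal, corrected by a drift that the market observes. In that model $\bf F$-semimartingales are $\bf G$-semimartingales. Since $\rho$ is honest in $\bf G$, they remain semimartingales after progressive enlargement with $\rho$, by \cite{Bar78}.

\section{Proof of Theorem~\ref{thm.main}}
Sections~\ref{sect.g} and~\ref{sect.tie} contain preliminary results on $g$ and on ties. Uniqueness is proved in Section~\ref{sect.comp}, and existence in Sections~\ref{sect.app} and~\ref{sect.drift}. Section~\ref{sect.bm} is needed only for Corollary~\ref{cor.m0}. The proof is completed in Section~\ref{sect.proof}.

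We fix $Z\in\Zcal$ and a signal $X$, and we write
\[
O_M:=\max_{[0,M]}X-\min_{[0,M]}X,\qquad [x]_K:=(x\wedge K)\vee(-K).
\]

\subsection{The last visit to one}\label{sect.g}
For $s\in\D$, the variable $g_s:=\max(C\cap[0,s])$ is $\Fcal_s$-measurable and $d_s:=\inf(C\cap[s,\infty))$ is a stopping time. We have $\{g<s\}=\{d_s=\infty\}$, and $g=g_s$ on this event.

\begin{lemma}\label{lem.g}
If $\sigma\sim Z$, then $\sigma\ge g$ and $\{\sigma=g\}=\{Z_{\sigma-}=1\}$.
\end{lemma}
\begin{proof}
These facts are classical (cf.\ \cite[Lemme~4.3]{Jeu80}), and we recall the argument. Fix $s\in\D$, and consider the martingale $N_t=\Pa[\sigma\le s|\Fcal_t]$. Optional stopping gives $\Pa[\sigma\le s,\ \inf N<\varepsilon]\le\varepsilon$, so $\inf N>0$ on $\{\sigma\le s\}$. As $N_t\le1-Z_t$ for $t\ge s$, we get $g\le s$ on $\{\sigma\le s\}$. Thus $g\le\sigma$, and $Z_{\sigma-}=1$ forces $\sigma=g$.

If $\sigma=g$ and $Z_{\sigma-}<1$, then $Z$ jumps to $1$ at $\sigma$. The jumps of $Z$ are exhausted by countably many stopping times $T$, and for each of them
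\[
\Pa[\sigma=T,\ Z_T=1]\le\E[(1-Z_T)\ind_{\{T<\infty,\,Z_T=1\}}]=0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem.glue}
Suppose that, for each $s\in\D$, a process $U$ agrees on $\{g<s\}\times(s,\infty)$ with a predictable process $U^s$. Then $U$ agrees on $\rbr g,\infty\lbr$ with a predictable process. The same holds with $\bf G$ in place of $\bf F$.
\end{lemma}
\begin{proof}
Take $\limsup_n\sum_{j\ge1}U^{j2^{-n}}\ind_{(j2^{-n},(j+1)2^{-n}]}$.
\end{proof}

\subsection{Absence of ties}\label{sect.tie}
For Gaussian processes, ties are excluded by shifting the path \cite{KP90}. That argument is not available when the volatility can react to the drift. We show instead that a tie would force the signal to rise faster than a Brownian path ever does.

\begin{proposition}\label{prop.tie}
Let $c$ be an $\Fcal_\infty\otimes\mathcal B(\R_+)$-measurable process with values in $(-\infty,+\infty]$. Almost surely, $X-c$ does not attain a finite supremum at two different times.
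\end{proposition}
\begin{proof}
Fix $a<b<M$ in $\D$ and an integer $\lambda\ge1$. Put $f_t:=c_t+\sup_{[0,a]}(X-c)$ when this supremum is finite, and $f:=+\infty$ otherwise. Then $f$ is $\Hcal_a\otimes\mathcal B(\R_+)$-measurable. It suffices to show that the event
\[
E:=\{X\le f\textrm{ on $[b,M]$, with equality somewhere}\}\cap\{\lambda^{-1}\le v^2\le\lambda\textrm{ on }[0,M]\}
\]
is null. Suppose that it is not, and let $\Q:=\Pa[\,\cdot\,|E]$.

We use Girsanov's theorem for absolutely continuous measures \cite[III.3.11]{JS03}, together with the Kunita--Watanabe inequality. On $[0,M]$ they give $X=X_0+N+\int_0^\cdot\beta_udu$, where $N$ is a continuous $(\Q,{\bf H})$-martingale with $\langle N\rangle=\int_0^\cdot v_u^2du$, and $\int_0^M\beta_u^2du<\infty$ $\Q$-a.s.

Fix an integer $K\ge1$. We claim that there is $p=p(K,\lambda)>0$ such that
\begin{equation}\label{eq.low}
\Q\big[N_\theta-N_s>(K+1)\sqrt{\theta-s}\,\big|\,\Hcal_s\big]\ge p
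\end{equation}
for all $s<M$ and all $\Hcal_s$-measurable $\theta$ with values in $(s,M]$. After conditioning and scaling we may take $s=0$ and $\theta=1$. Let $\gamma:=\lambda(K+1+2\sqrt\lambda)$ and $D:=\exp(\gamma N_1-\gamma^2\langle N\rangle_1/2)$. Under $D\cdot\Q$, the variable $N_1-\gamma\langle N\rangle_1$ is centred and has variance at most $\lambda$. So $\{N_1>K+1\}$ has probability at least $3/4$ under $D\cdot\Q$. Since $\E_\Q[D^2]\le e^{\gamma^2\lambda}$, the Cauchy--Schwarz inequality gives \eqref{eq.low} with $p=\frac9{16}e^{-\gamma^2\lambda}$.

For $\varepsilon\in\D$, let $B_\varepsilon$ be the event that $\int_J\beta_u^2du>1$ for some interval $J\subseteq[0,M]$ of length at most $\varepsilon$. Then $\Q[B_\varepsilon]\to0$ as $\varepsilon\to0$. Outside $B_\varepsilon$ we have $|\int_J\beta_udu|\le\sqrt{|J|}$ for all such $J$. For $s\in\D\cap[a,M)$, let $A\in\Hcal_s$ be the event that $\Q[B_\varepsilon|\Hcal_s]<p$ and that
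\[
f_t\le X_s+K\sqrt{t-s}\quad\textrm{for some }t\in[b,M]\cap(s,s+\varepsilon].
\]
By the section theorem we can choose such a time $t=\theta$ on $A$ in an $\Hcal_s$-measurable way. By \eqref{eq.low}, $\Q[X_\theta>f_\theta|\Hcal_s]>0$ on $A$. As $\Q[E]=1$, it follows that $\Q[A]=0$.

By Doob's inequality, $\Q[\sup_{s\in\D}\Q[B_\varepsilon|\Hcal_s]\ge p]\le\Q[B_\varepsilon]/p$, which tends to zero. Therefore, $\Q$-a.s., for every $K$ there is $\varepsilon>0$ such that
\[
f_t-X_s>K\sqrt{t-s}\quad\textrm{for all $s\in\D\cap[a,M)$ and $t\in[b,M]\cap(s,s+\varepsilon]$.}
\]
Take a time $t\in[b,M]$ at which $X_t=f_t$. Then $(X_t-X_s)/\sqrt{t-s}\to+\infty$ as $s\uparrow t$, and the same is true of $N$. But $N$ is a Brownian motion run with the bi-Lipschitz clock $\langle N\rangle$, and Brownian motion has no such times (Appendix~\ref{app.d}). This is a contradiction.
\end{proof}

\subsection{Comparison of drifts}\label{sect.comp}
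Call $(c,\rho)$ a \emph{solution} if $c$ is a drift for $Z$, $\rho$ is the time of maximum of $X-c$, and $\rho\sim Z$. In that case
\begin{equation}\label{eq.max}
c_t\ge c_\rho+X_t-X_\rho\quad\textrm{for all }t,
\end{equation}
so the running infimum $I_t:=\inf_{u\le t}c_u$ is never $-\infty$.

Replacing $c_g$ by $c_g\wedge\liminf_{t\downarrow g}c_t$ gives again a drift, because the same operation can be performed on $c^s$ at $g_s$, on $\{g_s<s\}$. By continuity of $X$, it changes neither $c_\rho$ nor the validity of \eqref{eq.max}. We may therefore assume that
\begin{equation}\label{eq.norm}
c_g=I_g=I_{g+}\in(-\infty,+\infty].
\end{equation}

The next lemma shows that a drift has the same expectation at all times $\sigma\sim Z$, as a predictable process would.

\begin{lemma}\label{lem.inv}
Let $(c,\rho)$ be a solution satisfying \eqref{eq.norm}, and let $M\in\D$. Then $I_M<\infty$ on $\{g<M\}$. Moreover, the quantity
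\[
\E\big[(c_\sigma-I_M)\ind_{\{\sigma\le M,\,g<M\}}\big]
\]
is the same for all $\sigma\sim Z$, and it is at most $\E[O_M\ind_{\{\rho\le M\}}]$.
\end{lemma}
\begin{proof}
Let $A:=\{c^M\equiv+\infty\textrm{ on }[0,M]\}\cap\{Z_{M-}<1\}\in\Fcal_M$. On $A\cap\{g<M\}$ we have $\rho>M$, because $c_\rho<\infty$. On $A\cap\{g\ge M\}$ we have $\rho>M$ by Lemma~\ref{lem.g}. Hence $Z_M=1$ on $A$, and so $g\ge M$ on $A$. Since $Z_{M-}<1$ on $\{g<M\}$, this proves the first claim. In particular, $I$ is finite on $\rbr g,\infty\lbr$.

Let $I^s$ be the running infimum of $c^s$, which is $(\Fcal_{t\vee s})$-predictable (Appendix~\ref{app.m}). By Lemma~\ref{lem.glue}, $c-I$ agrees on $\rbr g,\infty\lbr$ with a predictable process $b\ge0$. For $\sigma\sim Z$, Lemma~\ref{lem.g} and \eqref{eq.norm} give
\[
(c_\sigma-I_M)\ind_{\{\sigma\le M,\,g<M\}}=b_\sigma\ind_{\{\sigma\le M,\,Z_{\sigma-}<1\}}+(I_{\sigma\wedge M}-I_M)\ind_{\{g<M\}} .
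\]
The first term on the right is a predictable process evaluated at $\sigma$, so its expectation does not depend on $\sigma$.

For the second term, take $s<s'$ in $\D$. Put
\[
V_t:=I^s_s-I^s_{(t\vee s)\wedge s'\wedge d_s}
\]
if $I^s_s$ is finite, and $V:=0$ otherwise. This process is non-decreasing and vanishes on $[0,s]$, and it is predictable. So $\E[V_\infty\wedge K-V_\sigma\wedge K]$ does not depend on $\sigma$. On $\{g\ge s\}$ the integrand vanishes, because $d_s\le g\le\sigma$ there. On $\{g<s\}$ it increases to $I_{(\sigma\vee s)\wedge s'}-I_{s'}$ as $K\to\infty$. Thus
\[
\E\big[(I_{(\sigma\vee s)\wedge s'}-I_{s'})\ind_{\{g<s\}}\big]
\]
does not depend on $\sigma$.

Now take $n$ with $2^nM\in\mathbb N$, and sum over the consecutive points $s<s'$ of the grid $2^{-n}\mathbb Z\cap(0,M]$. The sum telescopes to $\E[(I_{(\sigma\vee g^n)\wedge M}-I_M)\ind_{\{g<M\}}]$, where $g^n$ is the first grid point strictly after $g$. By \eqref{eq.norm}, the integrand increases to $(I_{\sigma\wedge M}-I_M)\ind_{\{g<M\}}$ as $n\to\infty$. This proves the independence of $\sigma$.

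Finally, \eqref{eq.max} gives $c_\rho-I_M\le O_M$ on $\{\rho\le M\}$, which is the stated bound.
\end{proof}

\begin{proposition}\label{prop.uniq}
If $(c,\rho)$ and $(c',\rho')$ are solutions, then $\rho=\rho'$.
\end{proposition}
\begin{proof}
Assume \eqref{eq.norm} for both drifts. By Lemma~\ref{lem.inv}, $c$ and $c'$ are finite at both $\rho$ and $\rho'$. Fix $M\in\D$. On $\{g<M\}$ define
\[
\delta:=(c-I_M)-(c'-I'_M)
\]
where both drifts are finite, and $\delta:=0$ elsewhere. The inequalities
\begin{equation}\label{eq.two}
X_\rho-c_\rho\ge X_{\rho'}-c_{\rho'},\qquad X_{\rho'}-c'_{\rho'}\ge X_\rho-c'_\rho
\end{equation}
add up to $\delta_{\rho'}\ge\delta_\rho$.

Let $\sigma\in\{\rho,\rho'\}$. By Lemma~\ref{lem.g},
\[
\{g<M<\sigma\}=\{M<\sigma\le d_M,\ Z_{\sigma-}<1\}.
\]
Moreover, $\delta$ agrees with a predictable process on $\{g<M\}\times(M,\infty)$. Hence $\E\big[[\delta_\sigma]_K\ind_{\{g<M<\sigma\}}\big]$ is the same for $\rho$ and for $\rho'$. By Lemma~\ref{lem.inv}, $\delta_\sigma\ind_{\{\sigma\le M,\,g<M\}}$ is integrable, and its expectation is also the same for both. Dominated convergence now yields
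\[
\lim_{K\to\infty}\E\big[([\delta_{\rho'}]_K-[\delta_\rho]_K)\ind_{\{g<M\}}\big]=0 .
\]
The integrand is non-negative, so Fatou's lemma gives $\delta_{\rho'}=\delta_\rho$ on $\{g<M\}$. As $M$ is arbitrary, both inequalities in \eqref{eq.two} are equalities. Thus $\rho'$ also maximizes $X-c$, and $\rho=\rho'$ by Proposition~\ref{prop.tie}.
\end{proof}

\subsection{Approximate drifts}\label{sect.app}
Let $\Ccal$ be the space of bounded continuous adapted processes. Let $\nu$ be the probability on the predictable $\sigma$-field associated with $Z$ in Appendix~\ref{app.m}, and set $\nu_n(h):=\nu(h_{\cdot\wedge n})$. We describe random times on extensions of $\Omega$ by kernels, as in Appendix~\ref{app.k}.

\begin{lemma}\label{lem.dual}
For each integer $n\ge1$ there are a kernel $\kappa_n$ from $\Omega$ to $[0,n]$ and a process $h^n\in\Ccal$ with the following properties:
\begin{enumerate}
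\item $\E\int h\,d\kappa_n=\nu_n(h)$ for all bounded predictable $h$;
\item $\E\int G^nd\kappa_n\le1/n$, where $G^n_t:=\max_{[0,n]}(X-h^n)-(X_t-h^n_t)$ for $t\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the minimax theorem, with $\kappa$ ranging over the kernels from $\Omega$ to $[0,n]$,
\begin{equation}\label{eq.minimax}
\max_\kappa\inf_{h\in\Ccal}\Big\{\E\int(X-h)d\kappa+\nu_n(h)\Big\}=\inf_{h\in\Ccal}\Big\{\E\Big[\max_{[0,n]}(X-h)\Big]+\nu_n(h)\Big\}.
\end{equation}
We check that this value is finite. Let $h\in\Ccal$ be stopped at $n$, and let $x\in\R$. Put $T:=\inf\{t:h_t<x\}$ on $\{h_0\ge x\}$ and $T:=\infty$ elsewhere. The set $\{h<x\}$ is contained in $(\{h_0<x\}\times\R_+)\,\cup\,\rbr T,\infty\lbr$. By \eqref{eq.nu},
\[
\nu(h<x)\le\Pa[h_0<x]+\Pa[T<\infty]=\Pa[\min h<x].
\]
Therefore $\nu_n(h)\ge\E[\min_{[0,n]}h]$ for all $h\in\Ccal$. So the right side of \eqref{eq.minimax} lies between $\E[\min_{[0,n]}X]$ and $\E[\max_{[0,n]}X]$.

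Let $\kappa_n$ attain the maximum on the left. Since $\Ccal$ is a vector space and the value is finite, (1) holds for $h\in\Ccal$. It extends to all bounded predictable $h$ by the monotone class theorem. The value of \eqref{eq.minimax} is then $\E\int Xd\kappa_n$, and any $h^n$ that comes within $1/n$ of the infimum on the right satisfies (2).
\end{proof}

On the infinite horizon the value of \eqref{eq.minimax} can be infinite. To pass to the limit, we show that $h^n$ is nearly optimal for all longer horizons as well.

\begin{lemma}\label{lem.stab}
For every $\varepsilon\in(0,1)$,
\[
\lim_{n\to\infty}\ \sup_{k\ge n}\ \E\big[\kappa_k(\{t\le n:G^n_t>\varepsilon\})\big]=0 .
\]
\end{lemma}
\begin{proof}
Fix integers $1\le M<n\le k$ and $K\ge2$, and write $z_t:=\E[Z_t]$. On an extension, draw $\sigma$ from $\kappa_n$ and $\sigma'$ from $\kappa_k$. The variable $\eta:=G^n_\sigma+G^k_{\sigma'}$ is non-negative, and $\E[\eta]\le2/n$. Put
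\[
u:=h^n-\min_{[0,M]}h^n,\qquad u':=h^k-\min_{[0,M]}h^k,\qquad\delta:=u-u'.
\]
Comparing $\sigma$ with a zero of $u$ in $[0,M]$, we find $u_\sigma\le O_M+\eta$ on $\{\sigma\le M\}$. Likewise, $u'_{\sigma'}\le O_M+\eta$ on $\{\sigma'\le M\}$. Since $u,u'\ge0$ on $[0,M]$, this gives
\begin{equation}\label{eq.side}
\delta_\sigma\le O_M+\eta\ \textrm{ on }\{\sigma\le M\},\qquad-\delta_{\sigma'}\le O_M+\eta\ \textrm{ on }\{\sigma'\le M\}.
\end{equation}

The process $\delta\ind_{[0,M]}+[\delta]_K\ind_{(M,\infty)}$ is the sum of a bounded predictable process and of a bounded $\Fcal_M$-measurable random variable. By Lemma~\ref{lem.dual}-(1), it has the same expectation at $\sigma$ and at $\sigma'\wedge n$. Together with \eqref{eq.side}, this shows that $\Delta:=[\delta_{\sigma'\wedge n}]_K-[\delta_\sigma]_K$ satisfies
\begin{equation}\label{eq.up}
\E[\Delta]\le2\E[(O_M+\eta-K)^+]\le2\E[(O_M-K)^+]+4/n .
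\end{equation}

We next bound $\Delta$ from below. On $\{\sigma'\le n\}$,
\[
\delta_{\sigma'}-\delta_\sigma=G^n_{\sigma'}+G^k_\sigma-\eta\ge G^n_{\sigma'}-\eta,
\]
so $\Delta\ge-\eta$ there. On the event
\[
B:=\{\sigma\vee\sigma'\le M,\ O_M+\eta\le K-1,\ G^n_{\sigma'}>\varepsilon\}
\]
we also have $\delta_\sigma\le K-1$ and $\delta_{\sigma'}\ge1-K$, by \eqref{eq.side}. Hence $\Delta\ge(\delta_{\sigma'}-\delta_\sigma)\wedge1\ge\varepsilon-\eta$ on $B$. Altogether,
\[
\Delta+\eta+2K\ind_{\{\sigma'>n\}}\ge\varepsilon\ind_B .
\]
We have $\Pa[\sigma'>n]\le z_n$ and $\Pa[\sigma>M]=\Pa[\sigma'>M]=z_M$. Using \eqref{eq.up}, we conclude that
\begin{align*}
\Pa[\sigma'\le n,\ G^n_{\sigma'}>\varepsilon]\le{}&\frac1\varepsilon\Big(2\E[(O_M-K)^+]+\frac6n+2Kz_n\Big)\\
&+2z_M+\Pa[O_M>K-2]+\frac2n .
\end{align*}
The bound does not depend on $k$. Let $n\to\infty$, then $K\to\infty$, then $M\to\infty$.
\end{proof}

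\begin{proposition}\label{prop.approx}
On an extension of $\Omega$ there is a random time $\rho\sim Z$ such that $G^n_\rho\ind_{\{\rho\le n\}}\to0$ in probability.
\end{proposition}
\begin{proof}
Regard the $\kappa_n$ as kernels from $\Omega$ to $[0,\infty]$. Let $\kappa$ be a cluster point, and draw $\rho$ from $\kappa$. For $h\in\Ccal$ and integer $M$ we have $\E[h_{\rho\wedge M}]=\nu_M(h)$, and this extends to bounded predictable $h$. Taking $h=\ind_A\ind_{(t,\infty)}$, with $A\in\Fcal_t$ and $t<M$, gives $\Pa[\rho>t|\Fcal_t]=Z_t$. In particular $\rho$ is finite.

The process $f^n$ equal to $\min(G^n_t,1,n-t)$ for $t\le n$, and to zero afterwards, is continuous on $[0,\infty]$. Hence $\E[f^n_\rho]\le\sup_{k\ge n}\E\int f^nd\kappa_k$, which tends to zero by Lemma~\ref{lem.stab}. Since $f^n_\rho=G^n_\rho\wedge1$ on $\{\rho\le n-1\}$, the claim follows.
\end{proof}

\subsection{Construction of the drift}\label{sect.drift}
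The increments of the processes $h^n$ may diverge. We show that this can happen only across points of $C$, which is why the limit exists after $g$.

\begin{proposition}\label{prop.exist}
Let $\rho$ be as in Proposition~\ref{prop.approx}. There is a drift $c$ for $Z$ such that $\rho$ is the time of maximum of $X-c$.
\end{proposition}
\begin{proof}
Pass to a subsequence along which $G^n_\rho\ind_{\{\rho\le n\}}\to0$ a.s., and put $m^n_t:=\min_{[0,t]}h^n$. There are then random variables $\eta_n\to0$ such that, whenever $n\ge\rho\vee t$,
\begin{equation}\label{eq.star}
h^n_t-h^n_\rho\ge X_t-X_\rho-\eta_n,\qquad m^n_t-h^n_\rho\ge\min_{[0,t]}X-X_\rho-\eta_n .
\end{equation}
The processes $h^n$ and $m^n$ are continuous and adapted, $m^n$ is non-increasing, and $m^n\le h^n$. We use only these properties and \eqref{eq.star}, and all of them persist when the pairs $(h^n,m^n)$ are replaced by forward convex combinations. By Appendix~\ref{app.k}, we may therefore assume that the limits
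\[
R(s,t):=\lim_n(m^n_s-m^n_t)\in[0,\infty],\qquad s<t\textrm{ in }\D,
\]
exist a.s. They are $\Fcal_t$-measurable, and $R(r,t)=R(r,s)+R(s,t)$. If $t\ge\rho$, then $h^n_\rho-m^n_t$ is non-negative and, by \eqref{eq.star}, bounded in $n$. Since $m^n_r\le h^n_\rho$ for $r\ge\rho$, we deduce that
\begin{equation}\label{eq.fin}
R(r,t)<\infty\quad\textrm{whenever }\rho\le r<t .
\end{equation}

Consider the predictable set
\[
\Gamma:=\{(\omega,t):\ t>0,\ m^n_r-h^n_t\to+\infty\textrm{ for all $r\in\D$ with }r<t\}.
\]
If $t>\rho$, choose dyadic $r,t'$ with $\rho<r<t<t'$. Then $m^n_r-h^n_t\le m^n_r-m^n_{t'}$, which is bounded by \eqref{eq.fin}. Thus $\Gamma\subseteq\lbr0,\rho\rbr$. Taking predictable projections, we get $Z_-=1$ on $\Gamma$.

We now claim that, for $s\in\D$,
\begin{equation}\label{eq.key}
R(s,t)<\infty\ \textrm{ for all $t\in\D$ with $t>s$, on }\{g<s\}.
\end{equation}
Let $T:=\inf\{t\in\D:t>s,\ R(s,t)=\infty\}$, which is a stopping time with $T\ge s$. We argue on $\{T<\infty\}$. By additivity, $R(r,t)=\infty$ for all dyadic $r<T<t$, so $\rho\ge T$ by \eqref{eq.fin}. If $\rho=T$, then for such $r$ and $t$,
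\[
m^n_r-h^n_T=(m^n_r-m^n_t)-(h^n_\rho-m^n_t)\to+\infty .
\]
In that case $T\in\Gamma$, and $Z_{T-}=1$. Consequently $\rho>T$ on the event $\{T<\infty,\ Z_{T-}<1\}\in\Fcal_T$, and so $Z_T=1$ on this event. We have shown that $T\in C$ whenever $T$ is finite. Since $T\ge s$, this proves \eqref{eq.key}.

For $s\in\D$, define
\[
c^s_t:=\liminf_n(h^n_t-m^n_s)\ \textrm{ for }t\ge g_s,\qquad c^s_t:=+\infty\ \textrm{ for }t<g_s .
\]
This process is $(\Fcal_{t\vee s})$-predictable. By \eqref{eq.key}, on $\{g<s\}$ we have $c^{s'}=c^s+R(s,s')$ for all dyadic $s'>s$, with $R(s,s')$ finite. Let $c:=c^S$, where $S$ is the first integer strictly greater than $g$. On $\{g<s\}$, the processes $c$ and $c^s$ then differ by a finite random constant.

Finally, take a dyadic $s>\rho$, and recall that $\rho\ge g$. Then $c^s_\rho$ is finite, and \eqref{eq.star} gives $c^s_t\ge c^s_\rho+X_t-X_\rho$ for all $t$. The same therefore holds for $c$. In particular $c>-\infty$, so $c$ is a drift, and $\rho$ is the time of maximum of $X-c$.
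\end{proof}

\subsection{Brownian maxima and stopping times}\label{sect.bm}

\begin{lemma}\label{lem.bm}
Let $W$ be a Brownian motion, and let $c:\R_+\to(-\infty,+\infty]$ be a Borel function such that $W-c$ has a time of maximum $\rho$, with law $\mu$. For every stopping time $T$ of $W$, $\rho$ is a.s.\ an atom of $\mu$ on $\{\rho=T\}$.
\end{lemma}
\begin{proof}
Replacing $c$ by its lower semicontinuous envelope does not change $\rho$. For $t$ with $c_t<\infty$, let
\[
p(t):=\Pa[W_{t+u}-W_t\le c_{t+u}-c_t\textrm{ for all }u\ge0].
\]
By the strong Markov property, $p(\rho)>0$ on $\{\rho=T\}$. By Lusin's theorem, it is then enough to prove that $\mu(F)=0$ for every non-empty compact set $F$ that contains no atom of $\mu$, on which $c$ is finite and continuous, and on which $p\ge\varepsilon$ for some $\varepsilon>0$.

Let $Y$ be the restriction of $W-c$ to $F$, and let $F_0$ be the countable set of points of $F$ that are isolated from the left. Call $t\in F$ a record if $Y_t\ge Y_u$ for all $u\in F\cap[0,t]$. For fixed $t\in F_0$, the probability that $t$ maximizes $Y$ is at least $\varepsilon$ times the probability that $t$ is a record. The maximizer of $Y$ is unique by Proposition~\ref{prop.tie}. So the expected number of records in $F_0$ is at most $1/\varepsilon$.

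Let $T_x:=\inf\{t\in F:Y_t\ge x\}$. On $\{T_x\in F\setminus F_0\}$ we have $Y_{T_x}=x$, and therefore
\[
\Pa[\max Y=x]\ge\varepsilon\,\Pa[T_x\in F\setminus F_0].
\]
The left side vanishes for all but countably many $x$. Hence, almost surely, $T_x\in F_0\cup\{\infty\}$ for all $x$ in some countable dense set.

On $\{\rho\in F\setminus F_0\}$ we have $Y_t<Y_\rho$ for $t<\rho$, and $Y_t\to Y_\rho$ as $t\uparrow\rho$ in $F$. So $T_x$ takes infinitely many values as $x\uparrow Y_\rho$ along the dense set, and all of them are records in $F_0$. This event is therefore null, and $\mu(F)=\mu(F_0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sect.proof}

(II) $\Rightarrow$ (I) holds because $Z^\rho\in\Zcal$ for every random time $\rho$.
\smallskip

(I) $\Rightarrow$ (II): Propositions~\ref{prop.approx} and~\ref{prop.exist} give a drift $c$ for $Z$ and, on an extension, a time $\rho\sim Z$ that maximizes $X-c$. By Proposition~\ref{prop.tie}, the maximizer of $X-c$ is a.s.\ unique. By the projection theorem it is a $\mathcal G_\infty$-measurable random variable on $\Omega$. Hence $\rho\in\Rcal(X)$. Uniqueness is Proposition~\ref{prop.uniq}.
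\smallskip

(a): By Lemma~\ref{lem.glue}, the set $\{(\omega,t):X_t-c_t\ge\sup_{u<t}(X_u-c_u)\}$ agrees on $\rbr g,\infty\lbr$ with a $\bf G$-predictable set $\Lambda$. By Lemma~\ref{lem.g}, the set $\Lambda\cup\{Z_-=1\}$ contains the graph of $\rho$. It contains no later time, because $\rho\ge g$ and the maximizer is unique.
\smallskip

(b): Take $M\in\D$ strictly larger than a deterministic time at which $Z$ vanishes, and assume \eqref{eq.norm}. For $\sigma\sim Z$ we have
\[
X_\sigma-(c_\sigma-I_M)\le X_\rho-(c_\rho-I_M).
\]
By Lemma~\ref{lem.inv}, the two terms in brackets have the same finite expectation. So $\E[X_\sigma]\le\E[X_\rho]$. Equality forces $\sigma$ to maximize $X-c$, that is, $\sigma=\rho$.
\smallskip

(c): After conditioning on $\Fcal_\infty$, we may treat $c$ and $c'$ as deterministic. On Wiener space put $\varphi(w):=\sup(w-c)$ and $\varphi'(w):=\sup(w-c')$. Let $k$ be a bounded Cameron--Martin function. For almost every $w$, the functions $x\mapsto\varphi(w+xk)$ and $x\mapsto\varphi'(w+xk)$ are finite and convex. By the theorems of Cameron--Martin and Fubini, both have derivative $k(\rho(w+xk))$ for almost every $x$. Hence $\varphi-\varphi'$ is a.s.\ invariant under translation by $k$. The bounded Cameron--Martin functions form a dense subspace, so $\varphi-\varphi'$ is a.s.\ constant by the Gaussian zero-one law \cite[Section~2.5]{Bog98}. It remains to note that $c_\rho-c'_\rho=\varphi'-\varphi$. \qed

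\begin{proof}[Proof of Corollary~\ref{cor.law}]
Apply Theorem~\ref{thm.main} to $Z_t=\mu((t,\infty))$. For the trivial filtration, a drift is indistinguishable from a deterministic Borel function.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.m0}]
The graph of a predictable stopping time $T$ is a predictable set. So $\Pa[\sigma=T]$ is the same for all $\sigma\sim Z^\tau$. If the formula holds, then $\rho_L\sim Z^\tau$ and $\Pa[\rho_L=T]=0$, by Theorem~\ref{thm.ap} applied in $\bf G$. Hence $\Pa[\tau=T]=0$.

Conversely, suppose that $\tau$ avoids all predictable stopping times, and take $\rho\in\Rcal(X)$ with $\rho\sim Z^\tau$. Let $T$ be a $\bf G$-predictable stopping time. Integrating out the independent Brownian motion turns $\bf G$-predictable processes into $\bf F$-predictable ones, by a monotone class argument. So the conditional distribution function $Q_t:=\Pa[T\le t|\Fcal_\infty]$ is $\bf F$-predictable, and its jumps are exhausted by $\bf F$-predictable stopping times $T_j$.

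Given $\Fcal_\infty$, the drift is deterministic and $T$ is a stopping time of $X$. By Lemma~\ref{lem.bm}, on $\{\rho=T\}$ the time $T$ lies in a countable set determined by $\Fcal_\infty$. Therefore $T$ is a.s.\ a jump time of $Q$ on this event, and
\[
\Pa[\rho=T]\le\sum_j\Pa[\rho=T_j]=\sum_j\Pa[\tau=T_j]=0 .
\]
By Theorem~\ref{thm.main}-(a) and Theorem~\ref{thm.ap}, $\rho=\rho_L$ for a unique $L\in\Mcal_0({\bf G})$, and $\Pa[\rho>t|\mathcal G_t]=L_t/L^*_t$. Conditioning on $\Fcal_t$ gives the formula. The last assertion follows from the uniqueness of $\rho$ and of $L$.
\end{proof}

\appendix
\section{Basic notions}
We collect here the standard results used above. For the general theory of processes we refer to \cite{DM}.

\subsection{The measure associated with $Z$}\label{app.m}
For $Z\in\Zcal$, let $a$ be the predictable increasing process with $a_0=1-Z_0$ such that $Z+a$ is a uniformly integrable martingale. With $a_{0-}:=0$, the formula $\nu(h):=\E[\int_{[0,\infty)}h_tda_t]$ defines a probability on the predictable $\sigma$-field. For $A\in\Fcal_0$ and every stopping time $T$,
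\begin{equation}\label{eq.nu}
\nu(A\times\R_+)=\Pa[A],\qquad\nu(\rbr T,\infty\lbr)=\E[Z_T\ind_{\{T<\infty\}}].
\end{equation}
It follows that $\sigma\sim Z$ if and only if $\E[h_\sigma]=\nu(h)$ for all bounded predictable $h$. In that case $Z$ is the optional projection of $\ind_{\lbr0,\sigma\lbr}$, and $Z_-$ is the predictable projection of $\ind_{\lbr0,\sigma\rbr}$.

Since all our $\sigma$-fields are complete, infima and suprema over time of measurable processes are measurable, by the projection theorem. If $h$ is predictable, then $t\mapsto\inf_{u<t}h_u$ is adapted and left-continuous. Hence the running infimum of $h$ is predictable.

\subsection{Kernels and convex combinations}\label{app.k}
Let $J$ be a compact metric space. Consider the probability kernels $\kappa$ from $(\Omega,\mathcal A)$ to $J$, with the weakest topology that makes $\kappa\mapsto\E\int fd\kappa$ continuous for every process $f$ with continuous paths and $\E[\sup_J|f|]<\infty$. They form a compact convex set \cite{JM81}. To \emph{draw} a time from $\kappa$ is to take the second coordinate on $\Omega\times J$ under $\Pa(d\omega)\kappa(\omega,dt)$.

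The minimax theorem \cite{Fan53} is used in the following form. Let $\Phi(\kappa,h)$ be a real function on the product of a compact convex set and a vector space, affine in each variable and continuous in $\kappa$. Then $\max_\kappa\inf_h\Phi=\inf_h\max_\kappa\Phi$.

For any non-negative random variables $\xi_n$ there are \emph{forward convex combinations} $\tilde\xi_n\in{\rm conv}(\xi_n,\xi_{n+1},\dots)$ that converge a.s.\ in $[0,\infty]$; see \cite[Lemma~A1.1]{DS94}. By a diagonal argument, the same weights can be used for countably many sequences at once.

\subsection{A theorem of Davis}\label{app.d}
For a Brownian motion $B$, almost surely
\[
\sup_{t\ge0}\ \liminf_{h\downarrow0}\frac{B_{t+h}-B_t}{\sqrt h}=1;
\]
see \cite{Dav83}. By time reversal, there is almost surely no $t>0$ such that $(B_t-B_s)/\sqrt{t-s}\to+\infty$ as $s\uparrow t$.

\end{document}
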